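\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Forms with no exceptional lattices]{The problems of Cassels and Littlewood for generic forms: no exceptional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge21$. We prove that for almost every form $F$ of degree $d-1$ on $\bR^d$ which is indefinite on the hyperplane $w_1=0$, the form $w_1F(w)$ has dense values on \emph{every} translate of \emph{every} lattice. Each real number is approached at the rate $1/\log|w|$. The star body of this form has the same volume growth as the one in Littlewood's conjecture. We also prove that if $11\le k<d$, then almost every indefinite form of degree $k$ has dense values on every translate of every lattice, at the rate $|w|^{k-d}$. This exponent is optimal. The proofs use no group action. They rest on a second moment argument, carried out at all scales and in many independent regions at once.
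\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Let $X_d$ be the space of lattices of covolume one in $\bR^d$. A \emph{grid} is a translate of such a lattice, and $Y_d$ is the space of grids. For a real form $P$ on $\bR^d$ and $x\in X_d$ put
$$\mu_P(x)=\sup_{v\in\bR^d}\ \inf_{w\in x+v}|P(w)|,\qquad \cS(P)=\{\mu_P(x):x\in X_d\}.$$
These are the \emph{inhomogeneous minimum} and the \emph{inhomogeneous spectrum}. As in \cite{Sh2}, a grid $y$ is \emph{DV} (dense values) if $P(y)$ is dense in $\bR$.

We call $P$ \emph{totally DV} if all grids are DV. This settles the inhomogeneous and the homogeneous problem for $P$ together. It gives $\cS(P)=\{0\}$, and it shows that every lattice contains nonzero vectors with arbitrarily small $|P|$. In Mahler's language \cite{Mah}, the star body $\{|P|\le1\}$ is then of infinite type.

\subsection{Forms with many automorphisms}
Davenport \cite{D} proved that $\cS(w_1w_2)$ is bounded away from zero. Cassels \cite{Ca} asked whether this persists for $w_1\cdots w_d$, as one of a family of such questions about different forms. Barnes \cite{Ba} treated indefinite quadratic forms. Shapira \cite{Sh} answered the question for $w_1\cdots w_d$, $d\ge3$, by proving that all grids of almost every lattice are DV. Gorodnik and Vishe \cite{GV} obtained a rate, given by an iterated logarithm.

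The deeper problem is to treat all lattices. For an indefinite nondegenerate quadratic form in at least three variables, Margulis \cite{Mar} proved that a lattice has small values unless the form is proportional to a rational one on it. The same statement for $w_1w_2w_3$ is the conjecture of Cassels and Swinnerton-Dyer \cite{CSD}, which implies Littlewood's conjecture. Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the exceptions to Littlewood's conjecture have Hausdorff dimension zero. The proofs in \cite{Sh,GV,Mar,EKL} all use the automorphism group of the form.

\subsection{Other forms}
A typical form of degree at least three has a finite automorphism group. When the degree $k$ is comparable to $d$, the results we know of give dense values for almost every lattice or grid \cite{Sch1,AM,KY,KS}. Even for quadratic forms, the metric results of \cite{GKY} fix the shift in advance. The circle method reaches individual forms when $d$ is far larger than $k$, see for instance \cite{Sch2}. It treats almost all diagonal forms, on the single lattice $\bZ^d$, when $d>2k$ \cite{BD}.

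We show that a typical form has no exceptional lattice and no exceptional shift. Below, ``almost every'' refers to Lebesgue measure on the coefficients.

\begin{theorem}\label{qual}
Let $d\ge21$.
\begin{enumerate}
\item For $11\le k<d$, almost every indefinite form of degree $k$ on $\bR^d$ is totally DV.
\item For almost every form $F$ of degree $d-1$ which is indefinite on $\{w_1=0\}$, the form $w_1F(w)$ is totally DV.
\end{enumerate}
\end{theorem}

Part (2) is the closer relative of Littlewood's conjecture. The form $P=w_1F$ has degree $d$. For generic $F$ as in (2),
$$\mathrm{vol}\{w:|P(w)|\le1,\ |w|\le T\}\asymp(\log T)^2,$$
just as for $w_1w_2w_3$ on $\bR^3$. We know of no earlier form with polylogarithmic volume growth for which the analogues of the problems of Littlewood and Cassels have been answered affirmatively for all lattices.

\subsection{Diophantine approximations}
Theorem \ref{qual} follows from a quantitative statement. Throughout the paper $d\ge21$, $k\ge11$, and
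\begin{equation}\label{par}
\begin{gathered}
m=d-3,\qquad h=\Big\lfloor\frac{k-1}2\Big\rfloor,\qquad J=\binom{m+h}{h},\\
\Delta=\frac J{2d}-\frac{3d(d+1)}2 .
\end{gathered}
\end{equation}
We have $\Delta>0$, because $J\ge\binom{d+2}5$ and $(d+2)(d-1)(d-2)>360d$. For $k=d-1$ the number $\Delta$ grows exponentially with $d$.

\begin{theorem}\label{main}
Let $d\ge21$ and $k\ge11$.
\begin{enumerate}
\item Let $\cU$ be the open set of forms of degree $k$ with a nonsingular real zero. For every $F\in\cU$ outside a set of Hausdorff codimension at least $\Delta$, there is $C<\infty$ such that for all $y\in Y_d$ and $\tau\in\bR$,
\begin{equation}\label{one}
\liminf_{w\in y,\ |w|\to\infty}|w|^{d-k}\,|F(w)-\tau|\le C .
\end{equation}
\item Let $G$ be any form of degree $l\ge1$. Let $\cU_G$ be the open set of forms $F$ of degree $k$ for which $F$ and $G$ have a common real zero with linearly independent gradients. For every $F\in\cU_G$ outside a set of Hausdorff codimension at least $\Delta$, there is $C<\infty$ such that for all $y\in Y_d$ and $\tau\in\bR$,
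\begin{equation}\label{two}
\liminf_{w\in y,\ |w|\to\infty}|w|^{d-k-l}\log|w|\;|F(w)G(w)-\tau|\le C .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Remarks}
\begin{enumerate}
\item The exponent in \eqref{one} is optimal. Fix $y$ and $\tau$. By the Borel--Cantelli lemma, almost every $F$ satisfies $|F(w)-\tau|\ge|w|^{k-d}(\log|w|)^{-2}$ for all large $w\in y$.
\item For $k+l=d$, the single logarithm in \eqref{two} is the threshold that Badziahin and Velani \cite{BV} conjectured in Littlewood's problem.
\item The paper does not prove Littlewood's conjecture or that of Cassels and Swinnerton-Dyer, and it exhibits no explicit totally DV form. Some forms must be excluded, since a form with integer coefficients is not totally DV. For the same reason Theorem \ref{qual}(1) is false for $k=2$. The numbers $21$ and $11$ come from the method.
\item We fix a grid and show that the forms which fail on it have codimension at least $J/2d$. This exceeds the dimension of $Y_d$ by enough to permit a union bound over all grids. Solutions are found by repeatedly thinning a set of approximate solutions. A thinning step can fail badly only if it fails in $J$ independent regions, and this has very small probability.
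\item Several ingredients are borrowed. The estimate for pairs of points is the transversality argument of projection theory \cite{Kau}. Passing from many bad regions to a transversal tuple of them is in the spirit of Bourgain and Guth \cite{BG}. Handling all shifts by comparing the branching of a tree with a probability of survival is standard in random covering \cite{Kah}; see \cite{HSSZ} for Diophantine applications.
\end{enumerate}

\section{Basic notions, samples and weights}\label{basic}

Implied constants depend only on $d$ and $k$ unless a subscript says otherwise. We write $|\cdot|$ both for the Euclidean norm and for Lebesgue measure.

We work in the affine chart $w_d=1$, on the box
$$U=[-1,1]^2\times[0,1)^m\subset\bR^{d-1}.$$
From now on $x$ denotes a point of this chart, and $z(x)$ is the vector of its last $m$ coordinates. A point $x\in U$ lies \emph{over} a set $c\subset[0,1)^m$ if $z(x)\in c$.

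Let $\cV$ be the space of polynomials of degree at most $k$ on $\bR^{d-1}$. The formula $f(x)=F(x,1)$ identifies it with the space of forms of degree $k$. We identify $\cV$ with $\bR^N$ using a basis so small that $\sup_U|f|\le\frac14\|f\|_\infty$, where $\|f\|_\infty$ is the largest absolute value of a coordinate. A \emph{cube of level $j$} is a half-open dyadic cube in $\cV$ of side $2^{-j}$. If $f,f'$ lie in one such cube, then
\begin{equation}\label{lip}
\sup_U|f-f'|\le2^{-j}/4 .
\end{equation}

For an integer $s\ge1$ put
$$R_s=2^{s/d},\qquad s'=\lceil s/9\rceil,$$
so that $R_s^{1/9}\le R_{s'}\le2R_s^{1/9}$. Let $\cD_s$ be the partition of $[0,1)^m$ into dyadic cubes with side in $(\frac12R_s^{-1/3},R_s^{-1/3}]$. We call its members \emph{cells}. The partition $\cD_s$ refines $\cD_{s'}$.

A \emph{sample of order $t$} is a finite set $\cP\subset U$ with a function $b:\cP\to\bR$. The positive integer $t$ fixes the normalizations below. One should think of $\cP$ as having about $2^t$ points, and our aim is to solve $|f(x)-b(x)|\ll2^{-t}$ with $x\in\cP$.

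A \emph{weight} is a function $a:\cP\to[0,1]$. We write $a(c)$ for the total weight over $c$, and put
$$\kappa_s(a)=\max_{x:\,a(x)>0}\ \sum_{|x'-x|\le R_s^{-3}}a(x'),\qquad \kappa_s(0)=0 .$$

\begin{definition}
A weight $a$ is \emph{$s$-regular} if $\kappa_s(a)\le2$ and $a(c)\le2^s|c|$ for all $c\in\cD_s$.
\end{definition}

The normalized number of $\delta$-approximate solutions over $c$ is
$$n_\delta(a,c;f)=\frac1{2^t\delta}\sum_{z(x)\in c}a(x)\,\one\{|f(x)-b(x)|\le\delta\}.$$
For $s\le t$ put $\delta_s=2^{s-t}R_s^{-3/4}$ and
$$\Phi_s(a;f)=\sum_{c\in\cD_{s'}}\min\{|c|,\ n_{\delta_s}(a,c;f)\}.$$
Because of the truncation, a lower bound for $\Phi_s$ says that approximate solutions are both numerous and spread out.

\section{Independent cells}\label{indep}

Let $q_1,\dots,q_J$ be the monomials of degree at most $h$ on $\bR^m$. The determinant $D(z_1,\dots,z_J)=\det(q_i(z_j))$ is a nonzero polynomial. By the Remez inequality \cite{BrG}, the subset of $[0,1]^{mJ}$ where $|D|\le\eta$ has measure $O(\eta^{1/\deg D})$. So we may fix $C_1=C_1(d,k)$ such that for all $s\ge2$,
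\begin{equation}\label{remez}
\big|\{(z_i)\in[0,1)^{mJ}:|D|<s^{-C_1}\}\big|\le\tfrac12s^{-J}.
\end{equation}
A tuple with $|D|\ge s^{-C_1}$ is called \emph{$s$-poised}.

Fix a smooth, compactly supported probability density $\phi$ on $\cV$ which is positive on $[0,1]^N$. Let $\zeta$ be a random polynomial with this density.

A \emph{term} over a cell $c$ is a random variable of one of the following three kinds, and each kind has a \emph{cost}. Here $x\ne x'$ lie over $c$, $r=|x-x'|$, and $\psi,\tilde\psi$ are bounded Borel functions of compact support on $\bR$.
\begin{enumerate}
\item[(a)] $\psi(\zeta(x))$, with cost $\|\psi\|_1$.
\item[(b)] $\psi(\zeta(x))\tilde\psi(\zeta(x'))$, with cost $\|\psi\|_1\|\tilde\psi\|_1\,r^{-1}$.
\item[(c)] $\psi(\zeta(x))\tilde\psi(\zeta(x'))$, where each of $\psi,\tilde\psi$ has integral zero and is supported in an interval of length $\eta$. The cost is $\|\psi\|_1\|\tilde\psi\|_1\,\eta^2r^{-3}$.
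\end{enumerate}

\begin{lemma}\label{multi}
Let $s$ be large in terms of $d,k$. Let $(z_1,\dots,z_J)$ be $s$-poised, and let $c_i\in\cD_{s'}$ contain $z_i$. If $T_i$ is a term over $c_i$ for each $i$, then
$$\Big|\bE\prod_{i=1}^JT_i\Big|\le s^{O(1)}\prod_{i=1}^J\mathrm{cost}(T_i).$$
\end{lemma}

\begin{proof}
Let $x_i$ and, when present, $x_i'$ be the points of $T_i$. Put $r_i=|x_i'-x_i|$ and $e_i=(x_i'-x_i)/r_i$. Consider the linear functionals
$$\ell_i(\zeta)=\zeta(x_i),\qquad\ell_i'(\zeta)=\frac{\zeta(x_i')-\zeta(x_i)}{r_i},$$
the second being omitted for kind (a). Together they define a map $\Lambda:\cV\to\bR^{J'}$ with $J'\le2J$. We claim that $\Lambda$ has a right inverse of norm at most $s^{O(1)}$.

By Cramer's rule there are polynomials $L_i$ on $\bR^m$, of degree at most $h$ and with coefficients bounded by $s^{O(1)}$, such that $L_i(z_i)=1$ and $L_i(z_j)=0$ for $j\ne i$. Attach to $\ell_i$ and $\ell_i'$ the polynomials
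$$L_i(z(x))^2\qquad\text{and}\qquad L_i(z(x))^2\,\langle x-x_i,e_i\rangle .$$
They belong to $\cV$ because $2h+1\le k$.

The cells have diameter $O(R_s^{-1/27})$. So there is $\epsilon=s^{O(1)}R_s^{-1/27}$ such that for $j\ne i$, both polynomials and their gradients are at most $\epsilon$ in size over $c_j$. The part of $U$ over $c_j$ is convex, so $\ell_j$ and $\ell_j'$ are also at most $\epsilon$ in size on them. The matrix of $\ell_i,\ell_i'$ on these two polynomials is
$$\begin{pmatrix}L_i(z(x_i))^2&0\\ \ast&L_i(z(x_i'))^2\end{pmatrix}.$$
Its diagonal entries are $1+O(\epsilon)$ and $|\ast|\le s^{O(1)}$. As $\epsilon$ is exponentially small in $s$, the full $J'\times J'$ matrix has an inverse of norm at most $s^{O(1)}$. This proves the claim.

It follows that $|\Lambda^*\xi|\ge s^{-O(1)}|\xi|$. The law of $\Lambda\zeta$ has Fourier transform $\hat\phi(\Lambda^*\xi)$. Hence it has a smooth density $p$ whose derivatives of orders $0,\dots,2J$ are bounded by $s^{O(1)}$. The joint density of the values $u_i=\zeta(x_i)$, $u_i'=\zeta(x_i')$ is
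$$\Big(\prod r_i^{-1}\Big)\;p\big((u_i,(u_i'-u_i)/r_i)_i\big),$$
where the product is over the terms of kinds (b) and (c).

Integrate $\prod T_i$ against this density. For each term of kind (c), integrate by parts once in $u_i$ and once in $u_i'$. Each differentiation costs $O(r_i^{-1})$. The compactly supported primitives of $\psi$ and $\tilde\psi$ have $L^1$ norms at most $\eta\|\psi\|_1$ and $\eta\|\tilde\psi\|_1$. Taking absolute values proves the lemma.
\end{proof}

\section{Thinning approximate solutions}\label{thin}

In this section we fix a number $A$ with $0<A<J/2d$.

\subsection{One step}
The next lemma passes from about $2^s$ approximate solutions to about $2^{s'}$ better ones. It is important that the new weight depends on $f$ only through a cube containing $f$.

\begin{lemma}\label{step}
Let $s$ be large in terms of $d,k,A$. Let $a$ be an $s$-regular weight on a sample of order $t\ge s$, and let $Q$ be a cube of level $t-s$. There is a Borel set $B\subset Q$ with
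$$|B|\le s^{-3}2^{-As}|Q|,$$
and for each cube $Q'\subset Q$ of level $t-s'$ there is a weight $a'$, such that
\begin{enumerate}
\item $a'(c)\le2^{s'}|c|$ for all $c\in\cD_{s'}$;
\item $\kappa_{s'}(a')\le\kappa_s(a)+1/s$;
\item $\Phi_{s'}(a';f)\ge\Phi_s(a;f)-4/s$ for all $f\in Q'\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R_s$, $R'=R_{s'}$ and
$$\sigma=2^{s-t},\qquad\delta=\delta_s,\qquad\gamma=2^{s'-t},\qquad\delta'=\delta_{s'} .$$
For large $s$ we have $4\delta'\le\gamma\le\delta=\sigma R^{-3/4}$. Call $x'$ a \emph{neighbour} of $x$, and write $x'\sim x$, if $R^{-3}<|x-x'|\le R'^{-3}$. Note that $R'^{-3}\le R^{-1/3}$.

\smallskip
\textbf{Step 1: the new weight.}
Let $f'$ be the centre of $Q'$, and put
$$a^*(x)=a(x)\one\{|f'(x)-b(x)|\le\gamma/2\}.$$
Call $x$ \emph{crowded} if $\sum_{x'\sim x}a^*(x')>1/s$. For $c\in\cD_{s'}$ let
$$\lambda_c=\min\{1,\ 2^{s'}|c|/a^*(c)\},$$
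with $\lambda_c=1$ if $a^*(c)=0$. For $x$ over $c$, let $a'(x)=0$ if $x$ is crowded, and $a'(x)=\lambda_ca^*(x)$ otherwise. Assertions (1) and (2) hold by construction.

\smallskip
\textbf{Step 2: the exceptional set.}
For $c\in\cD_{s'}$ and $f\in\cV$ write $n_\alpha=n_\alpha(a,c;f)$, and define
$$W_c=\frac1{2^t\delta'}\sum_{\substack{z(x)\in c\\ |f(x)-b(x)|\le\delta'}}a(x)\sum_{\substack{x'\sim x\\ |f(x')-b(x')|\le\gamma}}a(x'),$$
$$Z_c=\Big(\frac{n_\delta-n_\gamma}{|c|}\Big)^2+\Big(\frac{n_\gamma-n_{\delta'}}{|c|}\Big)^2+\frac{sW_c}{|c|}.$$
These are nonnegative functions of $f$ which do not depend on $Q'$. Let $B$ be the set of $f\in Q$ for which the cells with $Z_c>s^{-2}$ have total volume greater than $1/s$.

Let $f\in Q'$. By \eqref{lip}, at every point of $\cP$,
$$|f-b|\le\delta'\ \Longrightarrow\ |f'-b|\le\gamma/2\ \Longrightarrow\ |f-b|\le\gamma .$$
The second implication gives $a^*(c)\le2^{s'}n_\gamma$, and so $\lambda_cn_\gamma\ge\min\{|c|,n_\gamma\}$. It also shows that crowded points contribute at most $sW_c$ to $n_{\delta'}$. Using the first implication we get
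\begin{align*}
n_{\delta'}(a',c;f)&\ge\lambda_c(n_{\delta'}-sW_c)\\
&\ge\min\{|c|,n_\delta\}-|n_\delta-n_\gamma|-|n_\gamma-n_{\delta'}|-sW_c .
\end{align*}
When $Z_c\le s^{-2}$, the three errors add up to at most $3|c|/s$. So for $f\in Q'\setminus B$,
$$\sum_{c\in\cD_{s'}}\min\{|c|,n_{\delta'}(a',c;f)\}\ge\Phi_s(a;f)-\frac4s .$$
The left side does not decrease when cells are merged, so it is at most $\Phi_{s'}(a';f)$. This proves (3).

\smallskip
\textbf{Step 3: the cost of $Z_c$.}
Put $f=f_Q+\sigma\zeta$, where $Q=f_Q+\sigma[0,1)^N$. We show that $Z_c$ is bounded above by a sum of terms whose costs add up to $O(R^{-1/2})$. A neighbour of a point over $c$ may lie over an adjacent cell. We therefore allow terms over the concentric triple of $c$, intersected with $[0,1)^m$. Lemma \ref{multi} holds for these too, since its proof uses only the convexity and the diameter of the cells.

Let $K_\eta=\eta^{-1}\one_{[-\eta,\eta]}$, $\beta_x=(b(x)-f_Q(x))/\sigma$ and $\nu(x)=a(x)/(2^s|c|)$. Then
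$$\frac{n_\alpha}{|c|}=\sum_{z(x)\in c}\nu(x)K_{\alpha/\sigma}(\zeta(x)-\beta_x).$$
Regularity of $a$ gives
\begin{equation}\label{mass}
\sum_{z(x)\in c}\nu(x)\le1,\qquad\sum_{|x'-x|\le R^{-1/3}}a(x')\ll2^sR^{-m/3}.
\end{equation}
Also $|c|\gg R'^{-m/3}\gg R^{-m/27}$. Each square in $Z_c$ has the form
$$\sum_{z(x),z(x')\in c}\nu(x)\nu(x')\,\psi(\zeta(x)-\beta_x)\,\psi(\zeta(x')-\beta_{x'}),$$
where $\psi$ has integral zero, is supported in $[-R^{-3/4},R^{-3/4}]$, and satisfies
$$\|\psi\|_1\le4,\qquad\sup|\psi|\le\sigma/\delta'=2^{s-s'}R'^{3/4}.$$
We split the sum according to $r=|x-x'|$.
\begin{itemize}
\item For $r\le R^{-3}$, take absolute values, bound the second factor by $\sup|\psi|$, and use $\kappa_s(a)\le2$. We obtain terms of kind (a) with total cost
$$\ll\frac{\sup|\psi|}{2^s|c|}\ll R'^{-d+3/4+m/3}\le R^{-1/2}.$$
\item For $R^{-3}<r\le R^{-1/3}$, use kind (b). By \eqref{mass} the total cost is
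$$\ll R^3R^{-m/3}|c|^{-1}\ll R^{3-8m/27}\le R^{-1/2}.$$
\item For $r>R^{-1/3}$, use kind (c). The total cost is $\ll R^{-3/2}\cdot R=R^{-1/2}$.
\end{itemize}
Finally, $sW_c/|c|$ equals
$$s\sum_{z(x)\in c}\ \sum_{x'\sim x}\nu(x)a(x')K_{\delta'/\sigma}(\zeta(x)-\beta_x)\,\one\{|\zeta(x')-\beta_{x'}|\le2^{s'-s}\}.$$
This is a sum of terms of kind (b). By \eqref{mass} and $2^{s'}\le2R^{d/9}$, their total cost is
$$\ll s\cdot2^sR^{-m/3}\cdot2^{s'-s}\cdot R^3\ll sR^{4-2d/9}\ll R^{-1/2}.$$
The last bound uses $d\ge21$.

\smallskip
\textbf{Step 4: the measure of $B$.}
For $z\in c$ write $Z(z)=Z_c$. Since the $Z_c$ are nonnegative, we may multiply the upper bounds of Step 3. Expanding the product and applying Lemma \ref{multi}, we get
$$\bE\prod_{i=1}^JZ(z_i)\le s^{O(1)}R^{-J/2}$$
for every $s$-poised tuple.

If $f\in B$, then the tuples with all $Z(z_i)>s^{-2}$ have measure greater than $s^{-J}$. By \eqref{remez}, the integral of $\prod Z(z_i)$ over the $s$-poised tuples is then at least $\frac12s^{-3J}$. Since $\phi$ is bounded below on $[0,1]^N$, Markov's inequality gives
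$$|B|/|Q|\le s^{O(1)}R^{-J/2}=s^{O(1)}2^{-sJ/2d}.$$
For large $s$ this is at most $s^{-3}2^{-As}$.
\end{proof}

\subsection{All scales}
Let $Q_0\subset\cV$ be a cube of level $j_0\ge0$, and let $0<\theta\le1$.

\begin{definition}
A sample of order $t$ is \emph{$\theta$-good on $Q_0$} if the constant weight $1$ is $t$-regular, $\kappa_t(1)\le1$, and $\Phi_t(1;f)\ge\theta$ for all $f\in Q_0$.
\end{definition}

\begin{proposition}\label{tree}
There is $s_*=s_*(d,k,A,\theta)$ with the following property. Let $T\ge t_0\ge\max\{s_*,j_0\}$. For $t_0\le t\le T$ let $(\cP_t,b_t)$ be a sample of order $t$ which is $\theta$-good on $Q_0$. Then there is a union $E_T$ of cubes of level $T$, with
$$|E_T|\le2^{-A(T-t_0)},$$
such that every $f\in Q_0\setminus E_T$ satisfies
\begin{equation}\label{hit}
|f(x)-b_t(x)|\le2^{s_*+1-t}
\end{equation}
for some $t\in[t_0,T]$ and some $x\in\cP_t$.
\end{proposition}

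\begin{proof}
Take an integer $s_*>8/\theta$ so large that Lemma \ref{step} applies to all $s\ge s_*$. Fix $t\in[t_0,T]$. Put $s_0=t$ and $s_{i+1}=s_i'$, and let $e$ be the first index with $s_e<s_*$. Then
$$\sum_{i<e}\frac1{s_i}\le\frac2{s_*}<\frac\theta4 .$$

Start with the weight $a_0=1$ on the cube of level $0$ containing $Q_0$, and apply Lemma \ref{step} repeatedly. This attaches a weight $a_i$ to each of its subcubes of level $t-s_i$. By assertions (1) and (2) of the lemma, $a_i$ is $s_i$-regular, so the process continues up to $i=e$. Let $B_i$ be the union of the exceptional sets at step $i$. It fills a proportion at most $s_i^{-3}2^{-As_i}$ of every cube of level $t-s_i$.

If $f\in Q_0$ lies in no $B_i$, then $\Phi_{s_e}(a_e;f)>0$ by assertion (3). In that case some $x\in\cP_t$ satisfies
\begin{equation}\label{near}
|f(x)-b_t(x)|\le2^{s_*-t}.
\end{equation}

Call a cube of level $t$ in $Q_0$ \emph{empty} if \eqref{near} has no solution with $f$ in the cube and $x\in\cP_t$. An empty cube is covered by the $B_i$. Hence for some $i$, the set $B_i$ fills a proportion at least $1/s_i$ of it. Choose such an $i$, and call $s_i$ the \emph{depth} of the cube. It follows that the empty cubes of level $t$ and depth $s$ fill a proportion at most $s^{-2}2^{-As}$ of every cube of level $t-s$.

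For $t\ge t_0$, let $E_t$ be the set of $f\in Q_0$ whose cubes of levels $t_0,\dots,t$ are all empty. For $0\le t<t_0$, let $E_t$ be the cube of level $0$ containing $Q_0$. These sets decrease with $t$, and $E_t$ is a union of cubes of level $t$. Sorting the cubes of $E_t$ by depth gives
$$|E_t|\le\sum_{s_*\le s\le t}s^{-2}2^{-As}|E_{t-s}|\qquad(t\ge t_0).$$
The bound $|E_t|\le2^{-A(t-t_0)}$ is trivial for $t<t_0$, and now follows for all $t\le T$ by induction. If $f\in Q_0\setminus E_T$, then one of its cubes is not empty, and \eqref{hit} follows from \eqref{near} and \eqref{lip}.
\end{proof}

\section{The directions of a grid}\label{dirs}

Our samples will consist of directions of grid points. Put
$$\Pi(w)=(w_1,\dots,w_{d-1})/w_d .$$
Distinct grid points may have equal or nearly equal directions, so we must select among them.

\begin{lemma}\label{select}
There is $c_1=c_1(d)>0$ with the following property. Let $\cK\subset Y_d$ be compact, let $R$ be large in terms of $\cK$, and let $R^{0.95}\le S\le R^{1.05}$. Let $I\subset[-1,1]^{d-1}$ be a cube of side $\rho\ge\frac12R^{-7/8}$. Then for each $y\in\cK$, the set
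$$I\cap\Pi(\{w\in y:S\le w_d\le2S\})$$
contains at least $c_1S^d|I|$ points at mutual distances greater than $R^{-3}$.
\end{lemma}

\begin{proof}
The convex set $\Sigma=\{w:S\le w_d\le2S,\ \Pi(w)\in I\}$ has inradius $\gg S\rho\gg R^{0.075}$. So for large $R$ it contains $M\asymp_dS^d\rho^{d-1}$ points of $y$. Join two of these points by an edge if their images under $\Pi$ are within $R^{-3}$. By Tur\'an's theorem, a graph with $M$ vertices and $e$ edges has an independent set of size at least $M^2/(M+2e)$. It suffices to prove that $e\ll_dM$.

Let $\Gamma$ be the lattice of which $y$ is a translate. If $w,w'$ are joined, then $|w\wedge w'|\ll S^2R^{-3}\le R^{-0.9}$. Write $w'-w$ as an integer multiple of a primitive vector $v\in\Gamma$. Then $1\ll_\cK|v|\ll S$ and
\begin{equation}\label{wedge}
|w\wedge v|=|w'\wedge v|\ll R^{-0.9}.
\end{equation}
Nonzero elements of $\bigwedge^2\Gamma$ have norm $\gg_\cK1$. So for fixed $v$ and large $R$, all points of $y$ satisfying \eqref{wedge} lie on one line parallel to $v$. Thus $v$ accounts for $O_d(S^2/|v|^2)$ edges.

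By \eqref{wedge}, all the vectors $v$ that occur lie in one double cone of aperture $O_d(\rho)$. Those of length at most $L$ lie in a cylinder of length $2L$ and radius $O_d(L\rho)$. For $L\gg_\cK1$, this cylinder contains $O_d(L^d\rho^{d-1})+O_\cK(L)$ points of $\Gamma$. The first bound applies when $L\rho$ exceeds the diameter of a fundamental domain, and the second applies otherwise. Summing over dyadic $L$ gives
$$e=O_d(S^d\rho^{d-1})+O_\cK(S^2).$$
Finally $S^d\rho^{d-1}/S^2=(S\rho)^{d-1}/S\gg R^{1.5-1.05}$, so the second term is negligible for large $R$.
\end{proof}

\section{Forms with no exceptional grids}

\begin{proof}[Proof of Theorem \ref{main}]
We prove both parts together. In case (1) put $G=1$, $l=0$ and $H(w)=1$. In case (2) put $H(w)=\log|w|$. Let $n=k+l$, $f(x)=F(x,1)$ and $g(x)=G(x,1)$. Fix $A$ with
$$\tfrac32d(d+1)<A<J/2d .$$

\smallskip
\textbf{Step 1: coordinates.}
It suffices to work near a given form $F_0$ of $\cU$ or $\cU_G$. The conclusion is unaffected by invertible linear changes of variables and by multiplying $F$ and $G$ by nonzero constants. Indeed, a dilation restores the covolume and only rescales the forms.

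Choose coordinates in which the zero given by the hypothesis is $e_d$, with $\nabla F_0(e_d)=e_1$ and, in case (2), $\nabla G(e_d)=e_2$. This is possible because the differentials at a zero annihilate that zero, by Euler's identity. Now replace $(w_1,\dots,w_{d-1})$ by a small multiple of itself, and rescale the forms. We may then assume that for all $F$ near $F_0$,
\begin{equation}\label{chart}
\|f-x_1\|_{C^1}\le\tfrac1{100}\quad\text{and, in case (2),}\quad\|g-x_2\|_{C^1}\le\tfrac1{100}
\end{equation}
on $[-1,1]^{d-1}$. Hausdorff dimension is countably stable, so it is enough to treat a dyadic cube $Q_0\subset\cV$, of nonnegative level, on which \eqref{chart} holds.

\smallskip
\textbf{Step 2: good samples.}
Let $\Omega$ be a compact set of triples $(M,v,\tau)\in SL_d(\bR)\times\bR^d\times\bR$. Fix one of them, and put $y=M\bZ^d+v$. Let $t$ be large in terms of $\Omega$, and put $R=R_t$.

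Define a function $\omega$ on $U$ by $\omega=1$ in case (1), and by
$$\omega(x)=\frac{\one\{|g(x)|\ge R^{-1/2}\}}{t\,|g(x)|}$$
in case (2), with the value zero when $g(x)=0$. Cut $U$ into dyadic cubes $I$ of side $\rho\in[R^{-7/8},2R^{-7/8})$. Let $\omega_I$ be the value of $\omega$ at the centre of $I$, and let $\tilde\omega$ be the function equal to $\omega_I$ on $I$. We claim that for $f\in Q_0$, $z\in[0,1)^m$ and $0<\eta\le\frac12$,
\begin{equation}\label{int}
\int\tilde\omega(x_1,x_2,z)\,dx_1dx_2\ll1,\qquad\int_{|f|\le\eta}\tilde\omega(x_1,x_2,z)\,dx_1dx_2\gg\eta .
\end{equation}

In case (1) this is clear from \eqref{chart}. In case (2), the map $(x_1,x_2)\mapsto(f,g)$ is injective on $[-1,1]^2$ with Jacobian in $[\frac12,2]$. Its image contains $[-\frac12,\frac12]^2$ and lies in $[-2,2]^2$. On each $I$ the function $g$ varies by $O(\rho)=o(R^{-1/2})$. Hence
$$\frac{\one\{|g|\ge2R^{-1/2}\}}{2t|g|}\le\tilde\omega\le\frac{2\cdot\one\{|g|\ge\frac12R^{-1/2}\}}{t|g|}.$$
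Since $\log R\asymp t$, changing variables gives \eqref{int}.

For each $I$ with $\omega_I>0$ put $S_I=R\,\omega_I^{1/d}$. Then $S_I^d=2^t\omega_I$ and $R^{0.95}\le S_I\le R^{1.05}$. Apply Lemma \ref{select}, with $S=S_I$, to the cube concentric with $I$ of half its side. Keep exactly $\lfloor c_22^t\omega_I|I|\rfloor$ of the resulting points, where $c_2=c_2(d,k)>0$ is small. For large $t$ this number is at least $\frac12c_22^t\omega_I|I|$. Let $\cP_t$ be the set of all points kept.

For each $x\in\cP_t\cap I$, fix $w\in y$ with $\Pi(w)=x$ and $S_I\le w_d\le2S_I$. Put $b_t(x)=\tau/(w_d^ng(x))$, so that
\begin{equation}\label{value}
F(w)G(w)-\tau=w_d^n\,g(x)\,(f(x)-b_t(x)).
\end{equation}
Since $|g(x)|\ge\frac12R^{-1/2}$ and $n\ge11$, we have $|b_t(x)|\le R^{-1}$ for large $t$.

The points of $\cP_t$ are at mutual distances greater than $R^{-3}$, so $\kappa_t(1)\le1$. The part of $U$ over any cell of $\cD_t$ is a union of cubes $I$. By the first estimate in \eqref{int}, the weight $1$ is therefore $t$-regular if $c_2$ is small.

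Next, $\delta_t=R^{-3/4}$, and both $\rho$ and $\max|b_t|$ are $o(\delta_t)$. So if $I$ meets $\{|f|\le\delta_t/2\}$, then all its sample points satisfy $|f-b_t|\le\delta_t$. The second estimate in \eqref{int} gives $n_{\delta_t}(1,c;f)\gg|c|$ for all $c\in\cD_{t'}$ and $f\in Q_0$. Thus $(\cP_t,b_t)$ is $\theta$-good on $Q_0$, where $\theta=\theta(d,k)$ does not depend on $\Omega$.

\smallskip
\textbf{Step 3: one grid.}
Let $T\ge t_0$, with $t_0$ large in terms of $\Omega$, $Q_0$ and $A$. Proposition \ref{tree} gives a set $E_T(M,v,\tau)$. If $f\in Q_0$ is outside it, then \eqref{hit} holds for some $t\in[t_0,T]$ and some $x\in\cP_t\cap I$. By \eqref{value} and $2^{-t}=\omega_IS_I^{-d}$, the corresponding $w\in y$ satisfies
$$|F(w)G(w)-\tau|\le2^{s_*+n+1}\,S_I^{n-d}\,\omega_I|g(x)| .$$
The factor $\omega_I|g(x)|$ equals $1$ in case (1) and is at most $2/t$ in case (2). Moreover $|w|\asymp S_I$ and $\log|w|\ll t$. Hence
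\begin{equation}\label{sol}
|F(w)G(w)-\tau|\le C_2\frac{|w|^{n-d}}{H(w)},\qquad2^{0.95t_0}\le|w|^d\ll2^{1.05T},
\end{equation}
where $C_2$ depends only on $d,k,l,A$.

\smallskip
\textbf{Step 4: all grids.}
The triples $(M,v,\tau)$ form a manifold of dimension $d(d+1)$. So $\Omega$ has a $2^{-3T/2}$-dense subset $\Omega_T$ with $O_\Omega(2^{3d(d+1)T/2})$ elements. Put
$$E(\Omega,t_0)=\bigcap_{T\ge t_0}\ \bigcup_{(M,v,\tau)\in\Omega_T}E_T(M,v,\tau).$$
For every $T\ge t_0$, this set is covered by $O_{\Omega,t_0}(2^{(N-A+3d(d+1)/2)T})$ cubes of side $2^{-T}$. Therefore
\begin{equation}\label{dim}
\dim_HE(\Omega,t_0)\le N-A+\tfrac32d(d+1).
\end{equation}

Let $f\in Q_0\setminus E(\Omega,t_0)$, and choose $T\ge t_0$ such that $f$ is outside the union for this $T$. Given any $(M,v,\tau)\in\Omega$, take a triple $(M^*,v^*,\tau^*)\in\Omega_T$ within $2^{-3T/2}$ of it. That triple has a solution $w^*=M^*u+v^*$ of \eqref{sol}, with $u\in\bZ^d$. Put $w=Mu+v$. Then $|w-w^*|\ll_\Omega2^{-3T/2}|w^*|$, and so
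\begin{align*}
|(FG)(w)-(FG)(w^*)|+|\tau-\tau^*|&\ll_{\Omega,Q_0,G}2^{-3T/2}|w^*|^n\\
&\ll2^{-0.45T}|w^*|^{n-d}.
\end{align*}
Since $H(w^*)\ll T$, this error is negligible in \eqref{sol} once $t_0$ is large in terms of $\Omega$, $Q_0$ and $G$. We conclude that
$$|F(w)G(w)-\tau|\le2C_2\frac{|w|^{n-d}}{H(w)},\qquad|w|\ge\tfrac12\,2^{0.95t_0/d}.$$

Finally, let $E$ be the union of the sets $E(\Omega,t_0)$, over a countable exhaustion by compact sets $\Omega$ and over all sufficiently large $t_0$. It obeys the bound \eqref{dim}. For $f\in Q_0\setminus E$, every grid and every $\tau$ admit arbitrarily large solutions $w$ of the last inequality. So \eqref{one}, respectively \eqref{two}, holds with $C=2C_2$.

The forms in $Q_0$ for which no finite $C$ works thus lie in $E$, whichever $A$ was chosen. Letting $A$ increase to $J/2d$ shows that they have dimension at most $N-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qual}]
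Since $\Delta>0$, the exceptional sets of Theorem \ref{main} have measure zero.

Almost every form is nonsingular, and an indefinite form has a nontrivial real zero. So almost every indefinite form lies in $\cU$. For $k<d$, inequality \eqref{one} shows that every $\tau$ is in the closure of $F(y)$, for every grid $y$. This proves (1).

For (2), take $G=w_1$ and $k=d-1$. For almost every $F$ which is indefinite on $\{w_1=0\}$, the restriction of $F$ to this hyperplane has a nonsingular real zero. This means that $F\in\cU_G$. Now apply \eqref{two} with $k+l=d$.
\end{proof}

\begin{thebibliography}{HSSZ}

\bibitem[AM]{AM} J. S. Athreya and G. A. Margulis, \emph{Values of random polynomials at integer points}, J. Mod. Dyn. 12 (2018).

\bibitem[BV]{BV} D. Badziahin and S. Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. 228 (2011).

\bibitem[Ba]{Ba} E. S. Barnes, \emph{The inhomogeneous minima of indefinite quadratic forms}, J. Austral. Math. Soc. 2 (1961).

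\bibitem[BG]{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).

\bibitem[BD]{BD} J. Br\"udern and R. Dietmann, \emph{Random Diophantine inequalities of additive type}, Adv. Math. 229 (2012).

\bibitem[BrG]{BrG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973).

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[CSD]{CSD} J. W. S. Cassels and H. P. F. Swinnerton-Dyer, \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philos. Trans. Roy. Soc. London Ser. A 248 (1955).

\bibitem[D]{D} H. Davenport, \emph{Indefinite binary quadratic forms, and Euclid's algorithm in real quadratic fields}, Proc. London Math. Soc. (2) 53 (1951).

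\bibitem[EKL]{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006).

\bibitem[GKY]{GKY} A. Ghosh, D. Kelmer and S. Yu, \emph{Effective density for inhomogeneous quadratic forms I: generic forms and fixed shifts}, arXiv:1911.04739.

\bibitem[GV]{GV} A. Gorodnik and P. Vishe, \emph{Diophantine approximation for products of linear maps -- logarithmic improvements}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[HSSZ]{HSSZ} M. Hauke, A. Shubin, E. Stefanescu and A. Zafeiropoulos, \emph{Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.

\bibitem[Kah]{Kah} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[Kau]{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968).

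\bibitem[KY]{KY} D. Kelmer and S. Yu, \emph{Values of random polynomials in shrinking targets}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[KS]{KS} D. Kleinbock and M. Skenderi, \emph{Inhomogeneous Diophantine approximation for generic homogeneous functions}, arXiv:2205.01361.

\bibitem[Mah]{Mah} K. Mahler, \emph{On lattice points in $n$-dimensional star bodies I. Existence theorems}, Proc. Roy. Soc. London Ser. A 187 (1946).

\bibitem[Mar]{Mar} G. A. Margulis, \emph{Discrete subgroups and ergodic theory}, in: Number theory, trace formulas and discrete groups (Oslo, 1987), Academic Press, 1989.

\bibitem[Sc1]{Sch1} W. M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. 95 (1960).

\bibitem[Sc2]{Sch2} W. M. Schmidt, \emph{Diophantine inequalities for forms of odd degree}, Adv. Math. 38 (1980).

\bibitem[Sh1]{Sh} U. Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. 173 (2011).

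\bibitem[Sh2]{Sh2} U. Shapira, \emph{Grids with dense values}, Comment. Math. Helv. 88 (2013).

\end{thebibliography}
\end{document}
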